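\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{times,a4wide,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\RR}{\operatorname{R}}
\newcommand{\ide}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm2}{Theorem}
\newtheorem{conj2}{Conjecture}
\theoremstyle{definition}
\newtheorem*{convention}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Osculating lines and zero-cycles on double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a double EPW sextic, the zero-cycles that are polynomials in divisors, Chern classes and codimension-2 cycles fixed by the covering involution are all proportional in the rational Chow group. We give a short proof of this theorem of Laterveer and Vial. It rests on one relation in the square of the variety, obtained by expanding the equation of the sextic along a line. Neither Voisin's decomposition of the small diagonal nor Ferretti's relations are needed.
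\end{abstract}

\maketitle

\section*{Introduction}

Although the Chow group of zero-cycles of a projective K3 surface is very large, Beauville and Voisin \cite{BV} found that the second Chern class and all products of two divisors are multiples of a single class. HyperK\"ahler varieties of any dimension are expected to behave likewise. This note concerns O'Grady's double EPW sextics \cite{OG}, which are hyperK\"ahler fourfolds $X$ with an anti-symplectic involution $\iota$ such that $Y=X/\iota$ is a sextic hypersurface in $\PP^5$.

\subsection{The theorem of Laterveer and Vial}

The expectation was made precise by Beauville \cite{Beau} for divisors, and by Voisin \cite{V08} in the following form.

\begin{conj2}[Beauville--Voisin]\label{conj}
On a hyperK\"ahler variety, a polynomial in divisor classes and Chern classes that vanishes in cohomology vanishes in the rational Chow ring.
\end{conj2}

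Ferretti \cite{Fe} proved this for the very general double EPW sextic. For zero-cycles, Laterveer and Vial treated all double EPW sextics, and allowed as further generators the elements of $\CH^2(X)^+$, the $\iota$-invariant part of $\CH^2(X)$. Our purpose is to give a simpler proof of their result.

\begin{thm2}[{Laterveer--Vial \cite[Theorem 1]{LV}}]\label{main}
Let $X$ be any smooth double EPW sextic, and let $\RR^*(X)$ be the $\QQ$-subalgebra of $\CH^*(X)$ generated by $\CH^1(X)$, $\CH^2(X)^+$ and the classes $c_j(X)$. Then
\[ \RR^4(X)=\QQ\, h^4, \]
where $h$ is the pull-back of the hyperplane class of $\PP^5$. In particular, $\RR^4(X)$ injects into $H^8(X,\QQ)$.
\end{thm2}

Laterveer \cite{La} has since proved Conjecture~\ref{conj} for double EPW sextics in all codimensions, quoting Theorem~\ref{main} for the case of zero-cycles. The paper \cite{LV} also contains a separate result on the action of $\iota$ when $X$ is birational to a Hilbert square, which we do not consider.

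The proof in \cite{LV} has two substantial inputs. One is Voisin's decomposition \cite[Theorem~3.1]{V12} of the small diagonal in the cube of a general Calabi--Yau hypersurface. It is specialized to the singular sextic $Y$, and controls products of invariant cycles. The other is Ferretti's computation of $c_4(X)$, of $c_2(X)\cdot h$, and of the class of the fixed surface of $\iota$ in the Chow ring.

\subsection{Osculating lines}

We replace both inputs by one observation. Two distinct points $p,q\in Y$ span a line that cuts out $5p+q$, or lies in $Y$, exactly when four explicit equations are satisfied. These equations also hold for $p=q$. Consequently, up to a polynomial in the hyperplane classes, the cycle $\Delta_X+\Gamma_\iota$ is supported on a locus where the class of $5p+q$ is constant. Intersecting this relation with $\alpha\times\beta$ determines the product of two invariant cycles $\alpha$ and $\beta$. Intersecting it with $\Delta_X$ determines $c_4(X)$. The dimension and the multiplicities of the locus play no role, so we can work on the given $X$ without deforming it.

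Lines of high contact are a classical tool, going back to Roitman \cite{Ro}, and the locus above is a self-correspondence of the kind constructed by Voisin in \cite[\S 2]{V04}. Such lines also underlie the computations on triple products by Voisin \cite{V12}, Fu \cite{Fu} and Mboro \cite{Mb}\,; products like the one in \eqref{eq:chern} below appear explicitly in \cite{Mb}. More recently, Xu \cite{X1} used isogenous correspondences to obtain multiplicative Chow--K\"unneth decompositions for Calabi--Yau hypersurfaces, a stronger property than we need, and applied this to double EPW sextics in \cite{X2}. The contribution of this note is that a relation on $X\times X$ suffices, and that the same relation handles the top Chern class. The treatment of anti-invariant divisors follows an idea of \cite{LV}.

\begin{convention}
Varieties are irreducible and defined over $\C$, and Chow groups have rational coefficients. The superscripts $+$ and $-$ indicate the eigenspaces of an involution. The graph of an automorphism $g$ of $X$ is denoted by $\Gamma_g$, and $\Delta_X=\Gamma_{\ide}$. Apart from O'Grady's construction (Theorem~\ref{og}), the proofs use only the hard Lefschetz theorem and basic intersection theory, for which we refer to \cite{F}.
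\end{convention}

\section{A decomposition of the diagonal for Calabi--Yau hypersurfaces}\label{S:cy}

Throughout this section, $X$ is a smooth projective variety of dimension $n\geq 2$ and $G\subset\operatorname{Aut}(X)$ is a finite group, with quotient map $f\colon X\to Y=X/G$. We assume given an embedding $\tau\colon Y\hookrightarrow\PP^{n+1}$ as a hypersurface of degree $d=n+2$. We set $H=c_1(\OO_Y(1))$ and $h=f^*H$, and abbreviate $H^k\cap[Y]$ to $H^k$. The two pull-backs of $h$ to $X\times X$ are $h_1$ and $h_2$.

\begin{theorem}\label{cy}
The following zero-cycles on $X$ belong to $\QQ\,h^n$\,:
\begin{enumerate}[(i)]
\item the product $\alpha\cdot\beta$, for all $\alpha\in\CH^i(X)^G$ and $\beta\in\CH^{n-i}(X)^G$ with $0<i<n$\,;
\item the class $e:=\sum_{g\in G}(\ide,g)^*\Delta_X$.
\end{enumerate}
\end{theorem}

Recall that $f_*\colon\CH_*(X)^G\to\CH_*(Y)$ is an isomorphism \cite[Example~1.7.6]{F}. As $f_*h^k=|G|\,H^k$, every $\alpha\in\CH^k(X)^G$ satisfies
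\begin{equation}\label{eq:test}
\alpha\in\QQ\,h^k\quad\Longleftrightarrow\quad f_*\alpha\in\QQ\,H^k.
\end{equation}
We begin with a well-known property of hypersurfaces, which is also used in \cite{LV}.

\begin{lemma}\label{hyp}
If $\alpha\in\CH^k(X)^G$, then $h\cdot\alpha\in\QQ\,h^{k+1}$.
\end{lemma}

\begin{proof}
By the projection formula and \cite[Proposition~2.6]{F},
\[ d\,f_*(h\cdot\alpha)=d\,H\cap f_*\alpha=\tau^*\tau_*f_*\alpha. \]
The class $\tau_*f_*\alpha$ is a multiple of that of a linear subspace of $\PP^{n+1}$, so the right-hand side lies in $\QQ\,H^{k+1}$. Now apply \eqref{eq:test}.
\end{proof}

Here is the relation announced in the introduction.

\begin{proposition}\label{diag}
There is a closed subset $W\subset X\times X$ with the following properties.
\begin{enumerate}[(a)]
\item For every $(x,y)\in W$, we have $(n+1)[f(x)]+[f(y)]=H^n$ in $\CH_0(Y)$.
\item There are a homogeneous polynomial $P$ of degree $n$ with rational coefficients and a cycle $w$ supported on $W$ such that
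\begin{equation}\label{eq:diag}
\sum_{g\in G}\Gamma_g=P(h_1,h_2)+w\quad\text{in }\CH^n(X\times X).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be an equation of $Y$. For $u,v\in\C^{n+2}$, expand
\[ F(su+tv)=\sum_{k=0}^{d}s^{d-k}t^k\,F_k(u,v). \]
The form $F_k$ has bidegree $(d-k,k)$, so it defines a section of a line bundle of class $(d-k)h_1+kh_2$ on $X\times X$. Let $V\subset X\times X$ be the subscheme
\[ F_1=\dots=F_n=0. \]
It contains every $\Gamma_g$, because $F_k(u,u)=\binom dk F(u)$. Let $W$ be the closure of
\[ W^\circ:=V\setminus\bigcup_{g\in G}\Gamma_g=\{(x,y)\in V : f(x)\neq f(y)\}. \]

(a) First let $(x,y)\in W^\circ$, and let $\ell$ be the line through $f(x)=[u]$ and $f(y)=[v]$. The coefficients $F_0(u,v)=F(u)$ and $F_d(u,v)=F(v)$ vanish too, so
\[ F(su+tv)=c\,s\,t^{n+1} \]
for some $c\in\C$. If $c\neq0$, then $Y$ cuts out the divisor $(n+1)f(x)+f(y)$ on $\ell$. If $c=0$, then $\ell\subset Y$, and $\tau^*[\ell]=d\,H\cap[\ell]$ is represented by any divisor of degree $d$ on $\ell$. In both cases
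\[ (n+1)[f(x)]+[f(y)]=\tau^*[\ell]=H^n. \]
A point of $W\setminus W^\circ$ lies on an irreducible curve in $W$ that meets $W^\circ$. Moving the point on the normalization of this curve, we see that it is rationally equivalent to a zero-cycle of degree $1$ supported on $W^\circ$. So the equality holds on all of $W$.

(b) Let $U=(X\times X)\setminus W$. The scheme $V\cap U$ has support $\bigcup_g\Gamma_g\cap U$, so it is empty or of pure codimension $n$. As it is defined by $n$ equations in a smooth variety, its cycle represents the product of their classes \cite[Proposition~14.1]{F}\,:
\begin{equation}\label{eq:chern}
[V\cap U]=\prod_{k=1}^n\bigl((d-k)h_1+kh_2\bigr)\quad\text{in }\CH^n(U).
\end{equation}
The action of $G$ on the second factor preserves the scheme $V$ and the open set $U$, and permutes the graphs transitively. Hence $[V\cap U]=m\sum_g\Gamma_g|_U$ for some integer $m\geq1$ (if $V\cap U$ is empty, take $m=1$). Let $P$ be the product in \eqref{eq:chern} divided by $m$. Then \eqref{eq:diag} follows from the exact sequence $\CH_n(W)\to\CH_n(X\times X)\to\CH_n(U)$.
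\end{proof}

\begin{proof}[Proof of Theorem~\ref{cy}]
Let $p_1,p_2\colon X\times X\to X$ be the projections, and consider
\[ \varphi:=(n+1)f_*p_{1*}+f_*p_{2*}\ \colon\ \CH_0(X\times X)\longrightarrow\CH_0(Y)/\QQ\,H^n. \]
Let $\gamma\in\CH^n(X\times X)$. Since $X\times X$ is smooth, $w\cdot\gamma$ is represented by a zero-cycle on $W$ \cite[\S 8.1]{F}, so $\varphi(w\cdot\gamma)=0$ by Proposition~\ref{diag}(a). Moreover $\Gamma_g\cdot\gamma=(\ide,g)_*(\ide,g)^*\gamma$, and $\varphi\circ(\ide,g)_*=d\,f_*$ because $f\circ g=f$. Multiplying \eqref{eq:diag} by $\gamma$ and applying $\varphi$ therefore gives
\begin{equation}\label{eq:key}
d\,f_*\Bigl(\sum_{g\in G}(\ide,g)^*\gamma\Bigr)=\varphi\bigl(P(h_1,h_2)\cdot\gamma\bigr)\quad\text{in }\CH_0(Y)/\QQ\,H^n.
\end{equation}

(i) Take $\gamma=\alpha\times\beta$. The sum on the left is $|G|\,\alpha\cdot\beta$. For dimension reasons, $P(h_1,h_2)\cdot\gamma$ is a multiple of $(h^{n-i}\cdot\alpha)\times(h^i\cdot\beta)$. As $0<i<n$, Lemma~\ref{hyp} shows that this is a multiple of $h^n\times h^n$, which is killed by $\varphi$. Thus $f_*(\alpha\cdot\beta)\in\QQ\,H^n$, and \eqref{eq:test} applies.

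(ii) Take $\gamma=\Delta_X$. The sum on the left is $e$. The class $P(h_1,h_2)\cdot\gamma$ is a multiple of $(\ide,\ide)_*h^n$, which is killed by $\varphi$. Thus $f_*e\in\QQ\,H^n$. Finally, $e$ is $G$-invariant, since $a^*(\ide,g)^*\Delta_X=(\ide,a^{-1}ga)^*\Delta_X$ for $a\in G$. So \eqref{eq:test} applies again.
\end{proof}

\begin{remark}
The ring $\CH^*(X)^G$ is the Chow ring of the quotient $Y$. Part (i) is therefore exactly \cite[Theorem~1.2]{LV}, and for trivial $G$ it gives Voisin's theorem \cite[Theorem~3.4]{V12} for every smooth Calabi--Yau hypersurface.
\end{remark}

\section{Application to zero-cycles on double EPW sextics}

\subsection{Double EPW sextics and the fixed surface}

\begin{definition}[Eisenbud--Popescu--Walter \cite{EPW}]
An \emph{EPW sextic} is a sextic hypersurface of the form
\[ \bigl\{[v]\in\PP^5 : A\cap(v\wedge{\textstyle\bigwedge^2}\C^6)\neq0\bigr\}, \]
where $A\subset\bigwedge^3\C^6$ is Lagrangian for the wedge pairing.
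\end{definition}

Such a sextic $Y$ has a natural double cover $f\colon X\to Y$, called a \emph{double EPW sextic}. As in \cite{LV}, we consider those covers that are smooth. We need only the following of their properties.

\begin{theorem}[O'Grady \cite{OG}]\label{og}
A smooth double EPW sextic $X$ is a projective hyperK\"ahler fourfold. Its covering involution $\iota$ sends the symplectic form $\omega$ to $-\omega$, the quotient $X/\iota$ is the sextic $Y\subset\PP^5$, and the fixed locus of $\iota$ is a non-empty smooth surface $Z$.
\end{theorem}

We are thus in the setting of \S\ref{S:cy}, with $n=4$ and $G=\{\ide,\iota\}$. Let $j\colon Z\hookrightarrow X$ be the inclusion. The surface $Z$ accounts both for the top Chern class and for the anti-invariant divisors, and we do not need to know its class.

\begin{lemma}\label{c4}
We have $c_4(X)\in\QQ\,h^4$.
\end{lemma}

\begin{proof}
Decompose $T_X|_Z=T^+\oplus T^-$ under $\iota$. Then $T^+$ is the tangent bundle of $Z$, and $T^-$ is its normal bundle. Both summands are isotropic because $\iota^*\omega=-\omega$. They are therefore dual to each other, and $c_2(T^+)=c_2(T^-)$.

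Since $\iota$ can be linearized near each fixed point, the scheme $(\ide,\iota)^{-1}(\Delta_X)$ is the smooth surface $Z$, and the excess normal bundle is $(T_X|_Z)/T^-\cong T^+$. The excess intersection and self-intersection formulas \cite[Theorem~6.3 and Corollary~6.3]{F} give
\[ (\ide,\iota)^*\Delta_X=j_*c_2(T^+)=j_*c_2(T^-)=Z^2,\qquad(\ide,\ide)^*\Delta_X=c_4(X). \]
Hence $c_4(X)+Z^2\in\QQ\,h^4$ by Theorem~\ref{cy}(ii), while $Z^2\in\QQ\,h^4$ by Theorem~\ref{cy}(i).
\end{proof}

The vanishing of $Z\cdot D$ in the next proof was observed in \cite[Lemma~2.5]{LV}.

\begin{lemma}\label{div}
We have $\CH^1(X)^+=\QQ\,h$, and $h^3\cdot D=0$ for every $D\in\CH^1(X)^-$.
\end{lemma}

\begin{proof}
Let $L\in\CH^1(X)^+$. By Lemma~\ref{hyp}, $h\cdot(L-\lambda h)=0$ for some $\lambda\in\QQ$. As $h$ is ample, hard Lefschetz shows that $L-\lambda h$ is homologically trivial. It is then zero, because $H^1(X,\OO_X)=0$.

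Let $D\in\CH^1(X)^-$. From $\iota\circ j=j$ we get $j^*D=-j^*D$, so $Z\cdot D=j_*j^*D=0$. By Lemma~\ref{hyp}, $h\cdot Z=\mu h^3$ for some $\mu\in\QQ$, and $\mu\neq0$ because $\deg(h^2\cdot Z)>0$. Hence $h^3\cdot D=\mu^{-1}h\cdot Z\cdot D=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The odd Chern classes of $X$ vanish because $T_X\cong T_X^\vee$, and $c_2(X)$ lies in $\CH^2(X)^+$ because $\iota^*T_X\cong T_X$. By Lemma~\ref{div}, the algebra $\RR^*(X)$ is thus generated by $h$, $\CH^1(X)^-$, $\CH^2(X)^+$ and $c_4(X)$. Since $h^2$ and the product of any two anti-invariant divisors lie in $\CH^2(X)^+$, every monomial of codimension $4$ in these generators has one of the forms
\[ c_4(X),\qquad\alpha\cdot\beta,\qquad h\cdot\alpha\cdot D, \]
with $\alpha,\beta\in\CH^2(X)^+$ and $D\in\CH^1(X)^-$. The first lies in $\QQ\,h^4$ by Lemma~\ref{c4}, and the second by Theorem~\ref{cy}(i). The third is a multiple of $h^3\cdot D$ by Lemma~\ref{hyp}, and so vanishes by Lemma~\ref{div}. Therefore $\RR^4(X)=\QQ\,h^4$. This line injects into $H^8(X,\QQ)$, as $\deg h^4=12\neq0$. \qed

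\end{document}
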